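\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The eigenvalue gap for shrinking Ricci solitons]{A short proof of the eigenvalue gap for shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonzero eigenvalues of the drifted Laplacian on a complete gradient shrinking Ricci soliton are at least $\frac12$. C. Li, H. Zhang and X. Zhang proved that an $n$-dimensional soliton whose $n^{\text{th}}$ eigenvalue is close enough to $\frac12$ is Gaussian. We give a short proof which uses no almost splitting theorem, no limit spaces, and no earlier gap or rigidity theorem. It rests on the fact that Perelman's $\W$-functional does not increase when a density is pushed forward by a local isometry. We also obtain the same conclusion from the $(n-1)^{\text{th}}$ eigenvalue, without a non-collapsing condition.
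\end{abstract}

\maketitle

\section{introduction}

Let $(M^n,g)$ be a connected Riemannian manifold and let $f\in C^\infty(M)$. The triple $(M^n,g,f)$ is called a gradient shrinking Ricci soliton if
\begin{align}\label{soliton}
\Ric+\nabla^2f=\frac12 g.
\end{align}
Such triples generate self-similar Ricci flows and arise as blow-ups of singularities \cite{Ha95,Pe02}. The basic example is the Gaussian soliton $(\mathbb{R}^n,g_{\rm Euc},\frac{|x|^2}{4})$. We identify solitons which differ by an isometry or by adding a constant to $f$. The operator adapted to \eqref{soliton} is the drifted Laplacian
\begin{align*}
\Delta_fu=\Delta u-\langle\nabla f,\nabla u\rangle,
\end{align*}
which is symmetric with respect to $e^{-f}d\Vol_g$.

On a closed manifold with $\Ric\ge(n-1)g$, the theorems of Lichnerowicz and Obata give $\lambda_1\ge n$, with equality only on the unit sphere. Petersen \cite{Pe99} and Aubry \cite{Au05} showed that the manifold is Gromov--Hausdorff close to the sphere when $\lambda_{n+1}$, respectively $\lambda_n$, is close to $n$. On a complete shrinking soliton, $-\Delta_f$ has discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and $\lambda_1\ge\frac12$ (see \cite{BE85,HN14,CZ17}). The Gaussian soliton has $\lambda_1=\dots=\lambda_n=\frac12$. The purpose of this paper is to give a simple proof of the following gap theorem of C. Li, H. Zhang and X. Zhang.

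\begin{theorem}[{\cite[Theorem 1.1]{LZZ24}}]\label{main}
For each $n$ there is a constant $\delta(n)>0$ such that the Gaussian soliton is the only complete gradient shrinking Ricci soliton $(M^n,g,f)$ with $\lambda_n\le\frac12+\delta(n)$.
\end{theorem}

\begin{remark}
The proof in \cite{LZZ24} has three stages. It develops an almost splitting theorem of Cheeger--Colding type, upgrades Gromov--Hausdorff convergence to smooth convergence, and applies the strong rigidity theorem of Colding--Minicozzi \cite{CM21}. The last two stages can be replaced by the Gromov--Hausdorff rigidity of the Gaussian soliton (\cite[Corollary 7]{LW20}, see also \cite[Theorem 1.1]{CZ26}), but this still requires almost splitting and a convergence theory for solitons. The proof below uses none of these. It takes no limits of manifolds, and all its constants can in principle be computed.
\end{remark}

A short additional argument lowers the index by one.

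\begin{theorem}\label{main2}
For each $n\ge2$ there is a constant $\delta'(n)>0$ such that the Gaussian soliton is the only complete gradient shrinking Ricci soliton $(M^n,g,f)$ with $\lambda_{n-1}\le\frac12+\delta'(n)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2 (1)]{LZZ24} this is proved with a constant that also depends on a lower volume bound. Under non-collapsing conditions there are gap theorems for $\lambda_{n-2}$ \cite[Theorem 1.2 (2)]{LZZ24} and for $\lambda_{n-3}$ \cite[Corollary 5.8]{LZ23}. These involve the rigidity of cylinders. We do not treat them here, nor do we reprove the almost splitting theorem of \cite{LZZ24}.
\end{remark}

Let $R$ be the scalar curvature. The function $R+|\nabla f|^2-f$ is constant \cite{Ha95}, and we always normalize $f$ so that it vanishes. The entropy of the soliton is then $\log\Theta$, where
\begin{align*}
\Theta=(4\pi)^{-\frac n2}\int_Me^{-f}d\Vol_g.
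\end{align*}
The following estimate takes the place of almost splitting.

\begin{theorem}\label{entropy}
There are constants $\delta_0(n),C(n)>0$ such that every complete gradient shrinking Ricci soliton $(M^n,g,f)$ with $\lambda_n\le\frac12+\delta$, where $0<\delta\le\delta_0(n)$, satisfies
\begin{align*}
\log\Theta\ge-C(n)\delta^{1/4}.
\end{align*}
\end{theorem}

Theorem \ref{main} follows at once from Theorem \ref{entropy} and Yokota's theorem \cite{Yo09,Yo12} that a non-flat soliton has $\log\Theta\le-c(n)<0$. Yokota used the reduced volume, and Li--Wang \cite[Theorem 3]{LW20} gave another proof by pseudolocality. We do not assume this theorem, because a single observation yields both entropy bounds: pushing a density forward by a local isometry, injective or not, does not increase Perelman's $\W$-functional.

For the lower bound, we push a truncation of $e^{-f}$ from $M$ to $\mathbb{R}^n$ by the first $n$ eigenfunctions. We never need to know that this map is almost injective or almost onto. For the upper bound, we push a Gaussian from $\mathbb{R}^n$ to $M$ by the exponential map at a point of almost maximal curvature, and use an expansion of $\W$ found by L. Cheng \cite{Ch24}. No injectivity radius bound is needed.

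The strategy of testing an almost Euclidean logarithmic Sobolev inequality with a truncation of $e^{-f}$, and then applying the entropy gap, appears in Chan--Ma--Zhang \cite{CMZ22}, where such an inequality is the hypothesis. The distribution of eigenfunctions with almost minimal eigenvalue was studied by Bertrand--Fathi \cite{BF22}.

\textbf{Organization:} Section 2 lists the standard facts that we quote and proves two properties of $\W$. Section 3 constructs a cut-off function on whose support the eigenfunctions have almost orthonormal gradients. Theorem \ref{entropy} is proved in section 4. Section 5 contains the entropy gap and the proofs of Theorems \ref{main} and \ref{main2}.

\section{preliminary results}

From now on $(M^n,g,f)$ is a complete gradient shrinking Ricci soliton. Unless stated otherwise, $C$ denotes a positive constant which depends only on $n$ and may change from line to line.

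The normalization of $f$ and the trace of \eqref{soliton} give
\begin{align}\label{feq}
R+|\nabla f|^2=f,\qquad \Delta_ff=\frac n2-f.
\end{align}
By \cite{Ch09} we have $R\ge0$, so $|\nabla f|^2\le f$. By \cite{CZ10}, if $M$ is noncompact, then $f$ is asymptotic to $\frac14d(o,\cdot)^2$ for any fixed $o\in M$, and the volume of balls grows at most polynomially. Hence $f$ is proper, and all its powers are integrable for the probability measure
\begin{align*}
d\nu=(4\pi)^{-\frac n2}\Theta^{-1}e^{-f}d\Vol_g.
\end{align*}
We write $\|\cdot\|$ for the norm of $L^2(\nu)$.

By completeness, there are functions $\zeta\in C_c^\infty(M,[0,1])$ which equal $1$ on a given compact set and have arbitrarily small gradient. Thus $\int\Div_fX\,d\nu=0$ whenever the vector field $X$ and $\Div_fX:=\Div X-\langle\nabla f,X\rangle$ are $\nu$-integrable. This justifies the integrations by parts below. For example, \eqref{feq} gives
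\begin{align}\label{fint}
\|\nabla f\|^2\le\int f\,d\nu=\frac n2.
\end{align}

Since the spectrum is discrete \cite{HN14,CZ17}, $L^2(\nu)$ has an orthogonal basis $1,u_1,u_2,\dots$ with
\begin{align*}
\Delta_fu_i=-\lambda_iu_i,\qquad\int\langle\nabla u_i,\nabla u_j\rangle d\nu=\delta_{ij}.
\end{align*}
Commuting derivatives and using \eqref{soliton}, we get $\Delta_f\nabla u_i=(\frac12-\lambda_i)\nabla u_i$. Pairing this with $\zeta^2\nabla u_i$ and absorbing the cross term shows that $\nabla^2u_i\in L^2(\nu)$. Therefore
\begin{align}\label{weak}
\int\langle\nabla^2u_i,\nabla X\rangle d\nu=\Big(\lambda_i-\frac12\Big)\int\langle\nabla u_i,X\rangle d\nu
\end{align}
for every smooth vector field $X$ with $X,\nabla X\in L^2(\nu)$. In particular,
\begin{align}\label{hess}
\int\langle\nabla^2u_i,\nabla^2u_j\rangle d\nu=\Big(\lambda_i-\frac12\Big)\delta_{ij}.
\end{align}
This recovers $\lambda_1\ge\frac12$, which is the Poincar\'e inequality
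\begin{align}\label{poincare}
\|w\|^2-\Big(\int w\,d\nu\Big)^2\le2\|\nabla w\|^2,\qquad w\in W^{1,2}(\nu).
\end{align}

We quote three more standard facts.

\begin{enumerate}
\item[(F1)] \emph{Heat flow} \cite[Chapter 3]{BGL14}. Let $h_0$ be the sum of a constant and a function in $C_c^\infty(M)$. Since $\Ric+\nabla^2f\ge0$, the smooth function $h_t=e^{t\Delta_f}h_0$ satisfies $\inf h_0\le h_t\le\sup h_0$ and $|\nabla h_t|\le\sup|\nabla h_0|$.

\item[(F2)] \emph{Shi's local estimates} \cite{Sh89}, \cite[Section 13]{Ha95}. Let $g(t)$, $t\in[-1,0]$, be an $n$-dimensional Ricci flow with $g(0)$ complete. Suppose that $|\Rm|\le4$ at all times on the $g(0)$-ball $B_2(p)$. Then $|\nabla^j\Rm|\le C(n,j)$ on $B_1(p)$ at time $0$.

\item[(F3)] \emph{Normal coordinates} \cite{Ei91}, \cite[Lemma 5.5]{LP87}. Let $(N^n,g)$ be complete, with $|\nabla^j\Rm|\le A$ on $B_1(p)$ for $0\le j\le5$. Then $\exp_p$ is a local diffeomorphism on a ball $\{|x|<r_0\}\subset T_pN=\mathbb{R}^n$, where $r_0=r_0(n,A)>0$. On this ball the coefficients of $\hat g=\exp_p^*g$ and of its inverse are bounded in $C^5$ by $C(n,A)$, and
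\begin{align*}
\theta:=\log\sqrt{\det\hat g}=-\frac16R_{ij}x^ix^j+\theta_3+\theta_4+O(|x|^5).
\end{align*}
Here the curvature is evaluated at $p$, $\theta_3$ is a homogeneous cubic polynomial, and
\begin{align*}
\theta_4=-\Big(\frac1{40}\nabla_k\nabla_lR_{ij}+\frac1{180}R_{iajb}R_{kalb}\Big)x^ix^jx^kx^l.
\end{align*}
These statements come from the Jacobi equation and concern only $\hat g$, so they do not involve the injectivity radius of $N$.
\end{enumerate}

A \emph{density} on a Riemannian manifold $(N^n,g)$, not necessarily complete or connected, will mean a function $\rho\in C_c^\infty(N)$ with $\rho\ge0$ and $\int\rho\,d\Vol_g=1$. For $\tau>0$, Perelman's functional \cite{Pe02} is
\begin{align*}
\W(g,\rho,\tau)=\int_N\Big[\tau\Big(\frac{|\nabla\rho|^2}{\rho}+R\rho\Big)-\rho\log\rho\Big]d\Vol_g-n-\frac n2\log(4\pi\tau),
\end{align*}
where the integrand is taken to be $0$ on $\{\rho=0\}$. It is scale invariant: $\W(Qg,Q^{-n/2}\rho,Q\tau)=\W(g,\rho,\tau)$ for $Q>0$.

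\begin{lemma}[Push-forward]\label{push}
Let $\Phi:(\hat N^n,\hat g)\to(N^n,g)$ be a local isometry and let $\hat\rho$ be a density on $\hat N$. Then $\rho(y)=\sum_{\Phi(x)=y}\hat\rho(x)$ is a density on $N$, and
\begin{align*}
\W(g,\rho,\tau)\le\W(\hat g,\hat\rho,\tau)\qquad\text{for all }\tau>0.
\end{align*}
\end{lemma}

\begin{proof}
Since $\supp\hat\rho$ is compact, near any point of $N$ we can write $\rho$ as a finite sum $\sum_j\rho_j$, where the $\rho_j$ are the compositions of $\hat\rho$ with local inverses of $\Phi$ having disjoint images. So $\rho$ is smooth, and it is a density by change of variables. The Cauchy--Schwarz inequality and the bound $\rho_j\le\rho$ give
\begin{align*}
\frac{|\nabla\rho|^2}{\rho}\le\sum_j\frac{|\nabla\rho_j|^2}{\rho_j},\qquad-\rho\log\rho\le-\sum_j\rho_j\log\rho_j.
\end{align*}
The scalar curvature term is linear in $\rho$, so the lemma follows by integration.
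\end{proof}

The next lemma is due to Carrillo--Ni \cite{CN09} for $\tau=1$ and to Li--Wang \cite[Theorem 1]{LW20} for all $\tau$. We include a proof, which is Perelman's monotonicity computation carried out with the semigroup of Bakry--\'Emery \cite{BE85}.

\begin{lemma}[Logarithmic Sobolev inequality]\label{lsi}
For every density $\rho$ on $M$ and every $\tau>0$, we have $\W(g,\rho,\tau)\ge\log\Theta$. In particular $\W\ge0$ on Euclidean space, since the Gaussian soliton has $\Theta=1$.
\end{lemma}

\begin{proof}
Write $\rho\,d\Vol_g=h\,d\nu$ and set
\begin{align*}
I=\int\frac{|\nabla h|^2}{h}d\nu,\qquad m=\int\Big(f-\frac n2\Big)h\,d\nu=\int\langle\nabla f,\nabla h\rangle d\nu,\qquad D=I-m.
\end{align*}
By \eqref{feq}, $\int(|\nabla\rho|^2/\rho+R\rho)d\Vol_g=I-2m+\int fh\,d\nu=D+\frac n2$. Hence $\W(g,\rho,\tau)-\log\Theta$ equals
\begin{align*}
F(h,\tau):=\tau D+m-\int h\log h\,d\nu+\frac n2(\tau-1-\log\tau).
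\end{align*}
Replacing $h$ by $h_0=(1-s)h+s$, where $0<s<1$, does not increase $I$, and the other terms converge as $s\to0$. So it suffices to prove that $F(h_0,\tau)\ge0$.

Now let $h=e^{t\Delta_f}h_0$. By (F1), the functions $h$, $1/h$ and $|\nabla h|$ are uniformly bounded. As $h_0$ lies in the domain of every power of $\Delta_f$, the eigenfunction expansion shows that $t\mapsto h$ is a $C^1$ curve in $W^{1,2}(\nu)$ which tends to $1$ as $t\to\infty$. With \eqref{hess}, it also shows that $\nabla^2h\in L^2(\nu)$. We have $m'=-m$ and $(\int h\log h\,d\nu)'=-I$, and the Bochner formula gives
\begin{align*}
(\partial_t-\Delta_f)\frac{|\nabla h|^2}{h}=-\frac{|\nabla h|^2}{h}-2h|\nabla^2\log h|^2.
\end{align*}
The right side is integrable, as are the time derivative and the gradient of $|\nabla h|^2/h$. So the term with $\Delta_f$ integrates to zero. Moreover $|\nabla^2\log h|^2\ge\frac1n(\Delta\log h)^2$ and $\int h\,\Delta\log h\,d\nu=-I+m=-D$. Since $\int h\,d\nu=1$, the Cauchy--Schwarz inequality yields $I'\le-I-\frac2nD^2$, that is,
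\begin{align*}
D'\le-D-\frac2nD^2.
\end{align*}
Let $\tau$ evolve from its given value by $\tau'=1-\tau$. Then
\begin{align*}
\frac{d}{dt}F(h,\tau)\le2(1-\tau)D-\frac{2\tau}{n}D^2-\frac{n(1-\tau)^2}{2\tau}=-\frac{2\tau}{n}\Big(D-\frac{n(1-\tau)}{2\tau}\Big)^2\le0.
\end{align*}
As $t\to\infty$, $F(h,\tau)\to F(1,1)=0$. Hence $F\ge0$ at $t=0$.
\end{proof}

\section{estimate of eigenfunctions}

Fix $1\le k\le n$, and let $G=(\langle\nabla u_i,\nabla u_j\rangle)_{1\le i,j\le k}$, a matrix-valued function on $M$. We use the Hilbert--Schmidt norm for matrices. The following lemma is the only estimate of eigenfunctions that we need.

\begin{lemma}\label{cutoff}
Suppose that $\lambda_k\le\frac12+\epsilon^4$, where $0<\epsilon\le\frac12$. Then there is $\chi\in C_c^\infty(M,[0,1])$ such that
\begin{enumerate}
\item $|G-\Id|\le\epsilon$ on $\supp\chi$,
\item $\nu(\{\chi\ne1\})\le C\epsilon$,
\item $\|\nabla\chi\|\le C\epsilon$.
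\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\sum_{i\le k}a_iu_i$ with $\sum a_i^2=1$. Then $\|\nabla v\|=1$, and $\|\nabla^2v\|\le\epsilon^2$ by \eqref{hess}. Put $\alpha=\int|\nabla v|d\nu\in[0,1]$. Since $|\nabla|\nabla v||\le|\nabla^2v|$, inequality \eqref{poincare} for $w=|\nabla v|$ gives $1-\alpha^2\le2\epsilon^4$. Hence $\||\nabla v|-1\|^2=2(1-\alpha)\le4\epsilon^4$, and
\begin{align*}
\int\big||\nabla v|^2-1\big|d\nu\le\big\||\nabla v|-1\big\|\,\big\||\nabla v|+1\big\|\le4\epsilon^2.
\end{align*}
Taking $v=u_i$ and $v=(u_i\pm u_j)/\sqrt2$, we obtain
\begin{align}\label{gram}
\int|G-\Id|\,d\nu\le C\epsilon^2.
\end{align}

Fix a smooth function $\beta:\mathbb{R}\to[0,1]$ which is $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Choose $\zeta\in C_c^\infty(M,[0,1])$ with $|\nabla\zeta|\le\epsilon$ and $\nu(\{\zeta\ne1\})\le\epsilon$, and define
\begin{align*}
\chi=\zeta\,\beta\big(\epsilon^{-1}|G-\Id|\big).
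\end{align*}
Then (1) is clear, and (2) follows from \eqref{gram} and Markov's inequality. On $\supp\chi$ we have $|\nabla u_i|\le2$ for $i\le k$. Thus $|\nabla\chi|\le\epsilon+C\epsilon^{-1}\sum_{i\le k}|\nabla^2u_i|$, which gives (3).
\end{proof}

\section{proof of Theorem \ref{entropy}}

We use the eigenfunctions to put a flat metric on most of $M$, and compare its $\W$-functional with $\log\Theta$.

\begin{proof}[Proof of Theorem \ref{entropy}]
Apply Lemma \ref{cutoff} with $k=n$ and $\epsilon=\delta^{1/4}$, which we may assume small in terms of $n$. On the open set $U=\{\det G>0\}\supset\supp\chi$, the map $\mathbf{u}=(u_1,\dots,u_n):U\to\mathbb{R}^n$ is a local diffeomorphism. It is therefore a local isometry for the flat metric $\hat g=\mathbf{u}^*g_{\rm Euc}$.

The eigenvalues of $\hat g$ with respect to $g$ are those of $G$. So on $\supp\chi$ we have $(1-\epsilon)g\le\hat g\le(1+\epsilon)g$, and $d\Vol_{\hat g}=J\,d\Vol_g$ with $|J-1|\le C\epsilon$. By Lemma \ref{cutoff} (2), the number $a=\int\chi^2J\,d\nu$ satisfies $|a-1|\le C\epsilon$. The function
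\begin{align*}
\hat\rho=\frac{\chi^2e^{-f}}{(4\pi)^{n/2}\,a\,\Theta}
\end{align*}
is a density on $(U,\hat g)$. By Lemma \ref{push} and the Euclidean case of Lemma \ref{lsi},
\begin{align*}
0\le\W(\hat g,\hat\rho,1)=\frac1a\int_U\Big(|2d\chi-\chi\,df|_{\hat g}^2+\chi^2f-\chi^2\log\chi^2\Big)J\,d\nu+\log(a\Theta)-n.
\end{align*}
The three terms in parentheses are nonnegative. The last is at most $1$ and vanishes where $\chi=1$. Using \eqref{fint} and Lemma \ref{cutoff}, we conclude that
\begin{align*}
n-\log(a\Theta)&\le(1+C\epsilon)\Big[\big(2\|\nabla\chi\|+\|\nabla f\|\big)^2+\int f\,d\nu+\nu(\{\chi\ne1\})\Big]\\
&\le(1+C\epsilon)\Big[\frac n2+\frac n2+C\epsilon\Big].
\end{align*}
Hence $\log\Theta\ge-C\epsilon$.
\end{proof}

\section{proof of Theorem \ref{main} and Theorem \ref{main2}}

To prove Theorem \ref{main}, it remains to bound the entropy of a non-flat soliton from above.

\begin{lemma}[Yokota's gap \cite{Yo09,Yo12}]\label{gap}
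There is a constant $c(n)>0$ such that $\log\Theta\le-c(n)$ unless $(M,g)$ is flat.
\end{lemma}

We deduce this from a local statement. The expansion in it, and the correction of the Gaussian by the Ricci tensor, are due to L. Cheng \cite{Ch24}. We need a remainder that does not depend on the injectivity radius, so we do the computation in the tangent space.

\begin{lemma}\label{local}
Let $(N^n,g)$ be complete, with $|\nabla^j\Rm|\le A$ on $B_1(p)$ for $0\le j\le5$. There is $\tau_0(n,A)>0$ such that for each $\tau\in(0,\tau_0]$ some density $\rho$ on $N$ satisfies
\begin{align*}
\W(g,\rho,\tau)\le-\frac{\tau^2}{6}|\Rm|^2(p)+C(n,A)\tau^{5/2}.
\end{align*}
\end{lemma}

\begin{proof}
We use the notation of (F3). By Lemma \ref{push} applied to $\exp_p$, it suffices to find such a density for the metric $\hat g$ on $\{|x|<r_0\}$. All implied constants depend only on $n$ and $A$. The symbols $R$, $\nabla R$, $\nabla^2R$ and $\Rm$ denote values at $p$, and $P=\Ric(p)$.

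For small $\tau$, let $d\gamma=e^{-q-\kappa}dx$ be the Gaussian probability measure on $\mathbb{R}^n$ with
\begin{align*}
q(x)=\frac{|x|^2}{4\tau}-\frac16P(x,x).
\end{align*}
Its covariance matrix and normalizing constant are
\begin{align}
\Sigma&=2\tau\Big(\Id-\frac{2\tau}3P\Big)^{-1}=2\tau\,\Id+\frac43\tau^2P+O(\tau^3),\label{cov}\\
\kappa&=\frac12\log\det(2\pi\Sigma)=\frac n2\log(4\pi\tau)+\frac\tau3R+\frac{\tau^2}9|P|^2+O(\tau^3).\label{kappa}
\end{align}
Put $\phi=q+\kappa+\theta$, so that $e^{-\phi}d\Vol_{\hat g}=d\gamma$. Fix a cut-off function $\zeta$, depending only on $n$ and $r_0$, which is supported in $\{|x|<r_0\}$ and equals $1$ on $\{|x|\le r_0/2\}$. Let $\hat\rho=\zeta^2e^{-\phi}/\int\zeta^2d\gamma$. The $\gamma$-integral of any power of $|x|$ over $\{|x|>r_0/2\}$ is exponentially small in $1/\tau$. Hence
\begin{align}\label{WE}
\W(\hat g,\hat\rho,\tau)=\int_{|x|\le r_0/2}E\,d\gamma-n-\frac n2\log(4\pi\tau)+O(\tau^3),
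\end{align}
where $E=\tau|d\phi|_{\hat g}^2+\tau R_{\hat g}+\phi$.

The coordinate gradient of $\phi$ is $\frac{x}{2\tau}+v$, with $v=\partial\theta-\frac13Px=-\frac23Px+O(|x|^2)$. The Gauss lemma $\hat g^{ij}x^j=x^i$ gives
\begin{align*}
\tau|d\phi|^2_{\hat g}=\frac{|x|^2}{4\tau}+x\cdot\partial\theta-\frac13P(x,x)+\frac49\tau|Px|^2+O(\tau|x|^3).
\end{align*}
By (F3), $x\cdot\partial\theta+\theta=-\frac12P(x,x)+4\theta_3+5\theta_4+O(|x|^5)$. Therefore
\begin{align*}
E=2q+\kappa-\frac23P(x,x)+\frac49\tau|Px|^2+\tau T+4\theta_3+5\theta_4+O(|x|^5+\tau|x|^3),
\end{align*}
where $T=R+\langle\nabla R,x\rangle+\frac12\nabla^2R(x,x)$ is the second Taylor polynomial of $R_{\hat g}$.

The remainder contributes $O(\tau^{5/2})$ to \eqref{WE}, and the polynomial part may be integrated over all of $\mathbb{R}^n$ at a cost of $O(\tau^3)$. We have $\int2q\,d\gamma=n$ and $\int\theta_3\,d\gamma=0$. Up to errors $O(\tau^3)$, \eqref{cov} gives
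\begin{align*}
-\frac23\int P(x,x)\,d\gamma&=-\frac43\tau R-\frac89\tau^2|P|^2,\\
\frac49\tau\int|Px|^2d\gamma&=\frac89\tau^2|P|^2,\\
\tau\int T\,d\gamma&=\tau R+\tau^2\Delta R,\\
5\int\theta_4\,d\gamma&=-\tau^2\Delta R-\frac19\tau^2|P|^2-\frac16\tau^2|\Rm|^2.
\end{align*}
In the last line we used
\begin{align*}
\int x^ix^jx^kx^ld\gamma=4\tau^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+O(\tau^3),
\end{align*}
together with $\nabla_i\nabla_jR_{ij}=\frac12\Delta R$ and $R_{iajb}R_{jaib}=\frac12|\Rm|^2$, which follow from the Bianchi identities. When we add these four integrals to \eqref{kappa}, the terms in $R$, $\Delta R$ and $|P|^2$ cancel. So \eqref{WE} becomes $\W(\hat g,\hat\rho,\tau)=-\frac16\tau^2|\Rm|^2+O(\tau^{5/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
We use a standard point-picking argument on the sublevel sets of $b=2\sqrt f$. This function is proper, and it is $1$-Lipschitz because $|\nabla f|^2\le f$. As $M$ is not flat, for large $r$ the maximum of $(r-b)^2|\Rm|$ over $\{b\le r\}$ is at least $16$. Let it be attained at $p$, and put
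\begin{align*}
Q=|\Rm|(p),\qquad s=\frac{r-b(p)}2,\qquad K=\{b\le r-s\}.
\end{align*}
Then $s\sqrt Q\ge2$, $B_s(p)\subset K$, and $|\Rm|\le4Q$ on $K$.

Let $\varphi_\sigma$, $\sigma\ge0$, be the flow of $-\nabla f$. It maps every sublevel set of $f$, and in particular $K$, into itself. By \eqref{soliton},
\begin{align*}
g(t)=(Q-t)\,\varphi_{\log(1-t/Q)}^*\,g,\qquad t\le0,
\end{align*}
is a Ricci flow with $g(0)=Qg$. Its curvature is at most $4Q/(Q-t)\le4$ on $K$, and $K$ contains the $g(0)$-ball of radius $2$ about $p$. By (F2), the metric $Qg$ satisfies the hypothesis of Lemma \ref{local} with $A=A(n)$. Its curvature has norm $1$ at $p$. Lemma \ref{lsi}, scale invariance and Lemma \ref{local} now give
\begin{align*}
\log\Theta\le-\frac{\tau^2}6+C\tau^{5/2}\qquad\text{for }0<\tau\le\tau_0(n).
\end{align*}
For a sufficiently small $\tau=\tau(n)$, the right side is at most $-\tau^2/12$.
\end{proof}

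\begin{proof}[Proof of Theorem \ref{main}]
Choose $0<\delta(n)\le\delta_0(n)$ with $C(n)\delta(n)^{1/4}<c(n)$, where the constants are those of Theorem \ref{entropy} and Lemma \ref{gap}. If $\lambda_n\le\frac12+\delta(n)$, these two results show that $M$ is flat, and so $\nabla^2f=\frac12g$.

Let $p$ be a minimum point of $f$. Then $f(p)=0$ by \eqref{feq}, and integration along geodesics gives $f(\exp_px)=\frac{|x|^2}4$. Since $M$ is complete and flat, $\exp_p:\mathbb{R}^n\to M$ is a Riemannian covering. The formula for $f$ shows that $\exp_p^{-1}(p)=\{0\}$. Hence $\exp_p$ is an isometry, and the soliton is Gaussian.
\end{proof}

For Theorem \ref{main2} we obtain the missing eigenvalue from a wedge product, an idea used by Aubry \cite{Au05} in the case of positive Ricci curvature.

\begin{lemma}\label{wedge}
Suppose that $M$ is orientable, $n\ge2$, and $\lambda_{n-1}\le\frac12+\epsilon^4$, where $\epsilon>0$ is sufficiently small in terms of $n$. Then $\lambda_n\le\frac12+C\epsilon^2$.
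\end{lemma}

\begin{proof}
Take $\chi$ from Lemma \ref{cutoff} with $k=n-1$, and let $X$ be the vector field dual to the $1$-form $\chi\cdot{*}(du_1\wedge\dots\wedge du_{n-1})$. It has compact support and is pointwise orthogonal to $\nabla u_1,\dots,\nabla u_{n-1}$. Moreover $|X|^2=\chi^2\det G$ and $|\nabla X|\le C(|\nabla\chi|+\sum_{i<n}|\nabla^2u_i|)$. Thus $\|X\|^2\ge1-C\epsilon$ and $\|\nabla X\|\le C\epsilon$. Integrating by parts twice and using \eqref{soliton}, we find for small $\epsilon$ that
\begin{align*}
\|\Div_fX\|^2=\frac12\|X\|^2+\int\nabla_iX^j\,\nabla_jX^i\,d\nu\ge\frac14.
\end{align*}

Put $c_i=\int\langle X,\nabla u_i\rangle d\nu=-\int u_i\Div_fX\,d\nu$, so that $c_i=0$ for $i<n$. Since $\Div_fX$ has mean zero and $\|u_i\|^2=1/\lambda_i$, Parseval's identity gives $\|\Div_fX\|^2=\sum_{i\ge n}\lambda_ic_i^2$. By \eqref{weak}, \eqref{hess} and Bessel's inequality for the orthogonal family $\{\nabla^2u_i\}$,
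\begin{align*}
C\epsilon^2\ge\|\nabla X\|^2\ge\sum_{i\ge n}\Big(\lambda_i-\frac12\Big)c_i^2\ge\Big(1-\frac1{2\lambda_n}\Big)\sum_{i\ge n}\lambda_ic_i^2\ge\frac14\Big(1-\frac1{2\lambda_n}\Big).
\end{align*}
For small $\epsilon$ this gives $\lambda_n\le\frac12+C\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $M$ is orientable, combine Lemma \ref{wedge} with Theorem \ref{main}. Suppose that it is not. Its orientation cover is a complete shrinking soliton, and it satisfies the same bound on $\lambda_{n-1}$ because eigenfunctions lift. So the cover is Gaussian and $M$ is flat. But the proof of Theorem \ref{main} shows that a flat soliton is Gaussian, hence orientable, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au05} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 387--405.

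\bibitem{BE85} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BF22} J. Bertrand and M. Fathi, \emph{Stability of eigenvalues and observable diameter in ${\rm RCD}(1,\infty)$ spaces}, J. Geom. Anal. \textbf{32} (2022).

\bibitem{CZ10} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010), 175--185.

\bibitem{CN09} J. A. Carrillo and L. Ni, \emph{Sharp logarithmic Sobolev inequalities on gradient solitons and applications}, Comm. Anal. Geom. \textbf{17} (2009), 721--753.

\bibitem{CMZ22} P.-Y. Chan, Z. Ma and Y. Zhang, \emph{A local gap theorem for Ricci shrinkers}, arXiv:2212.09203.

\bibitem{CZ26} P.-Y. Chan and Y. Zhang, \emph{Rigidity and gap theorems for Ricci shrinkers}, arXiv:2605.08884.

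\bibitem{Ch09} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{Ch24} L. Cheng, \emph{The power series expansions of logarithmic Sobolev, $\W$-functionals and scalar curvature rigidity}, arXiv:2409.06117.

\bibitem{CZ17} X. Cheng and D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. \textbf{19} (2017).

\bibitem{CM21} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.

\bibitem{Ei91} J. Eichhorn, \emph{The boundedness of connection coefficients and their derivatives}, Math. Nachr. \textbf{152} (1991), 145--158.

\bibitem{Ha95} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{HN14} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014), 1543--1561.

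\bibitem{LP87} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LZZ24} C. Li, H. Zhang and X. Zhang, \emph{Rigidity of eigenvalues of shrinking Ricci solitons}, arXiv preprint, May 2024.

\bibitem{LW20} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1901.05691.

\bibitem{LZ23} Y. Li and W. Zhang, \emph{On the rigidity of Ricci shrinkers}, arXiv:2305.06143.

\bibitem{Pe02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Pe99} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. \textbf{138} (1999), 1--21.

\bibitem{Sh89} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

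\bibitem{Yo09} T. Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. \textbf{17} (2009), 227--263.

\bibitem{Yo12} T. Yokota, \emph{Addendum to `Perelman's reduced volume and a gap theorem for the Ricci flow'}, Comm. Anal. Geom. \textbf{20} (2012), 949--955.

\end{thebibliography}

\end{document}
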